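\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mP}{\mathcal P}
\newcommand{\hdim}{\dim_H}
\newcommand{\lR}{\underline{\mathcal R}}
\newcommand{\uR}{\overline{\mathcal R}}

\begin{document}

\title{The dimension threshold for the False Nearest Neighbours algorithm}
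\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The False Nearest Neighbours (FNN) algorithm estimates the number $k$ of delays needed to reconstruct a dynamical system from a scalar time series. \'Spiewak recently proved that for a smooth system on a manifold $M$, with an invariant measure $\mu$ having super-polynomial decay of correlations, it typically returns $\hdim\mu\le k\le\dim M+1$. We ask whether the true threshold is $\hdim\mu$. We prove that it is for Gibbs measures on conformal hyperbolic sets, in any ambient dimension. The same holds for every ergodic hyperbolic measure of positive dimension if the tolerance grows as a small power of the sample size. For a fixed tolerance the answer is negative in general: we construct rapidly mixing $C^\infty$ systems of dimension less than one for which the output is arbitrarily large. We also lower the upper bound to $\dim M$ for all singular measures, and replace mixing in the lower bound by a condition on recurrence. We verify this condition for hyperbolic measures by proving a conjecture of Barreira and Saussol.
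\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delay reconstruction and the False Nearest Neighbours algorithm}

Let $T$ be a diffeomorphism of a compact manifold $M$ and let $h:M\to\R$ be an observable. An experimenter who sees only the values of $h$ along an orbit represents a state $x$ by the vector
\[ \phi_{h,k}(x)=(h(x),h(Tx),\dots,h(T^{k-1}x)). \]
For typical $T$ and $h$ this is an embedding when $k>2\dim M$ \cite{T81,SYC91}. If only almost every state with respect to an ergodic measure $\mu$ has to be recovered, then $k>\hdim\mu$ is enough \cite{BGS20}, and $k<\hdim\mu$ is not \cite{BGS24}. In practice $k$ is chosen from the data, very often by the \emph{False Nearest Neighbours (FNN) algorithm} of Kennel, Brown and Abarbanel \cite{KBA92}. It raises $k$ until most pairs of nearest neighbours in $\R^k$ remain close after one more measurement is appended. One would like to know whether it finds the least integer above $\hdim\mu$.

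The first rigorous results are due to \'Spiewak \cite{S26}. He proved that for long series and a large tolerance, false neighbours are rare if $k>\dim M$, or if $k=\dim M$ and $\supp\mu$ has zero volume. He also proved that their proportion tends to one if $k<\hdim\mu$ and correlations decay super-polynomially. Two problems are left open in \cite[Section~1.7]{S26}: to describe the range $\hdim\mu\le k\le\dim M$, and to replace the mixing assumption, possibly by one on the recurrence rate. This paper addresses both.

\subsection{Summary of the results}

Table \ref{table} lists our results. Here $d=\hdim\mu$ and $n$ is the sample size. The tolerance is fixed, and large in the cases of convergence to zero, unless stated otherwise.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{delay length} & \textbf{assumption on $\mu$} & \textbf{proportion of FNNs}\\ \hline
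$k<d$ & recurrence rate $>k$ & $\to1$ (Theorem \ref{thm:div})\\ \hline
$k<d$ & ergodic, hyperbolic & $\to1$ (Theorems \ref{thm:div}, \ref{thm:rec})\\ \hline
$k>d$ & Gibbs, on a conformal basic set & $\to0$ (Theorem \ref{thm:conv})\\ \hline
$k>d>0$ & ergodic, hyperbolic; tolerance $n^c$ & $\to0$ (Theorems \ref{thm:grow}, \ref{thm:rec})\\ \hline
$k>d$ & super-polynomial decay only & $\limsup$ can be $1$ (Theorem \ref{thm:ex})\\ \hline
$k=\dim M$ & singular to volume & $\to0$ (Theorem \ref{thm:conv})\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The FNN algorithm for a typical observable and orbit.}\label{table}
\end{table}

\subsection{The algorithm: precise formulation}

\begin{defn}
Fix $h$, $k$, $x\in M$ and $n\ge2$. Write $x_i=T^ix$ and $y_i=\phi_{h,k}(x_i)$. For $0\le i<n$ let $\nu(i)\ne i$ be an index in $\{0,\dots,n-1\}$ which minimizes $\|y_i-y_{\nu(i)}\|$, and put
\[ r_i=\|y_i-y_{\nu(i)}\|,\qquad g_i=|h(x_{i+k})-h(x_{\nu(i)+k})|. \]
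Let $R_A$ be the standard deviation of the numbers $h(x_0),\dots,h(x_{n+k-1})$. Given $R_\tol,A_\tol>0$, we say that $y_i$ has a \textbf{false nearest neighbour} if
\[ g_i>R_\tol\, r_i\quad\text{or}\quad g_i>A_\tol R_A. \]
We denote by $F_{n,k}(R_\tol)$ the proportion of such indices $i<n$. For a fixed $p\in(0,1)$, the \textbf{output} $\hat k_n$ of the algorithm is the least $k\ge1$ with $F_{n,k}(R_\tol)<p$.
\end{defn}

This is the version studied in \cite{S26}. Throughout, $T$ is a $C^r$ diffeomorphism of a compact manifold $M$, $1\le r\le\infty$, and $\mu$ is a $T$-invariant Borel probability measure. A statement holds \textbf{typically} if it holds for a prevalent $C^r$ observable $h$, for $\mu$-a.e.\ $x$, for every $A_\tol>0$ and for every way of breaking ties in the choice of $\nu(i)$.

\subsection{Main results}

A \emph{basic set} is an infinite, compact, transitive, locally maximal hyperbolic set. It is \emph{conformal} if, in some Riemannian metric, the restrictions of $DT$ to $E^u$ and to $E^s$ are multiples of isometries. A \emph{Gibbs measure} is the equilibrium state of a H\"older potential. A measure is \emph{hyperbolic} if none of its Lyapunov exponents vanishes. The remaining notions, including the lower and upper recurrence rates $\lR$ and $\uR$, are recalled in Section \ref{sec:prelim}.

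\begin{thm}[\bf Convergence]\label{thm:conv}
Assume one of the following:
\begin{enumerate}[(A1)]
\item $k\ge\dim M$ and $\mu$ is carried by a set of zero Hausdorff measure $\mH^k$;
\item $r\ge2$, $\mu$ is a Gibbs measure on a conformal basic set, and $k>\hdim\mu$.
\end{enumerate}
Then typically
\[ \lim_{R_\tol\to\infty}\ \limsup_{n\to\infty}F_{n,k}(R_\tol)=0. \]
\end{thm}

Condition (A1) is automatic for $k>\dim M$. For $k=\dim M$ it says that $\mu$ is singular to volume, whatever its support.

\begin{thm}[\bf Convergence for a growing tolerance]\label{thm:grow}
Let $\mu$ be ergodic and exact dimensional, with $\lR>0$ almost everywhere. If $k>\hdim\mu$, then typically $\lim_{n\to\infty}F_{n,k}(n^c)=0$ for every $c>0$.
\end{thm}

\begin{thm}[\bf Divergence]\label{thm:div}
If $\lR>k$ almost everywhere, then typically
\[ \lim_{n\to\infty}F_{n,k}(n^{c/k})=1\quad\text{for every }c<1. \]
In particular, $F_{n,k}(R_\tol)\to1$ for every fixed $R_\tol$.
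\end{thm}

Under super-polynomial decay of correlations, $\lR=\hdim\mu$ almost everywhere if $\hdim\mu>0$ (see Section \ref{subsec:dim}). So Theorems \ref{thm:conv} and \ref{thm:div} contain the two main theorems of \cite{S26}. The next result shows that hyperbolicity can take the place of mixing.

\begin{thm}[\bf Recurrence for hyperbolic measures]\label{thm:rec}
If $T$ is $C^{1+\gamma}$ for some $\gamma>0$ and $\mu$ is ergodic and hyperbolic, then $\lR=\uR=\hdim\mu$ almost everywhere.
\end{thm}

Together these theorems determine the output.

\begin{cor}\label{cor}
Let $r\ge2$ and let $\mu$ be ergodic and hyperbolic, with $d=\hdim\mu\notin\Z$. Then typically the following hold for all large $n$.
\begin{enumerate}[(i)]
\item If the delay length $k$ is tested with $R_\tol=n^{1/(2k)}$, then $\hat k_n=\lceil d\rceil$.
\item If $R_\tol$ is fixed and large enough, then $\lceil d\rceil\le\hat k_n\le\dim M$.
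\item If in (ii) $\mu$ is a Gibbs measure on a conformal basic set, then $\hat k_n=\lceil d\rceil$.
\end{enumerate}
\end{cor}

Under the assumptions of \cite{S26} alone, the output admits no upper bound in terms of the dimension of $\mu$ or of its support.

\begin{thm}[\bf Counterexample]\label{thm:ex}
Let $J\ge2$ and $d\in(0,1)$. There exist a $C^\infty$ diffeomorphism of $(S^2)^{J+1}$, an invariant measure $\mu$ and a sequence $n_s\to\infty$ such that:
\begin{enumerate}[(i)]
\item $\mu$ has super-polynomial decay of correlations;
\item $\mu$ is exact dimensional of dimension $d$, and $\supp\mu$ has box dimension $d$;
\item typically, in every class $C^r$, we have $\lim_{s\to\infty}F_{n_s,k}(R_\tol)=1$ for all $k<J$ and all $R_\tol$.
\end{enumerate}
In particular, $\limsup_n\hat k_n\ge J$ for every fixed tolerance.
\end{thm}

For $d<1/2$ a prevalent observable is injective on $\supp\mu$ \cite{SYC91}. In that case one measurement determines the state, and yet the algorithm asks for at least $J$ of them.

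\subsection{Relation to earlier work}

The setting is that of \cite{S26}, and the perturbation of observables by polynomials comes from \cite{SYC91}. Case (A1) combines a theorem of \cite{S25} with the fact that a point of $\R^k$ is the nearest neighbour of boundedly many others. This fact is familiar in statistics from the work of Stone \cite{St77}. It lets us discard any set of small measure, and we use it throughout. Lemma \ref{lem:holder} is a variant of the H\"older estimates in \cite{HK99,BGS23}.

Theorem \ref{thm:rec} was conjectured by Barreira and Saussol \cite{BS01}; see also the introduction of \cite{V09}. It was known for Gibbs measures on basic sets \cite{BS01} and for rapidly mixing systems \cite{Sa06,RS10}, and we know of no earlier proof in general. We adapt to balls the conditioning on the past which is used for return times to cylinders in \cite{WZ89,OW93}. The Cantor set in Theorem \ref{thm:ex} comes from the classical construction of adding machines by nested rotations of discs, cf.\ \cite{BF76}.

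\subsection{Discussion of the results and assumptions}

The main difficulty lies in case (A2). When $k<\dim M$, the derivative of $\phi_{h,k}$ has a kernel. For a given $n$, a random observable is unlikely to have many neighbours aligned with this kernel, but the probabilities are not summable in $n$. We show that a conformal basic set has only $e^{O(l)}$ local pictures at relative precision $e^{-l}$, over all scales together. Each picture is transported along the orbit, and a typical observable can be aligned with it at boundedly many times only. This yields a single exceptional set of observables for all $n$.

Two cases remain open. We do not decide whether a fixed tolerance suffices in the range $d<k<\dim M$ for hyperbolic measures outside (A2). Theorem \ref{thm:ex} does not settle this, as its measure has zero exponents. We also do not treat the borderline $k=d$, except under (A1).

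\section{Definitions and preliminaries}\label{sec:prelim}

We embed $M$ in $\R^N$ with $\diam M\le1$. Balls $B(x,\rho)$ are closed. The letters $C$ and $K$ denote constants which may change from line to line.

\subsection{Dimension and recurrence}\label{subsec:dim}

The lower and upper local dimensions $\underline d(x)$, $\overline d(x)$ are the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$, and $\hdim\mu$ is the essential supremum of $\underline d$. The measure is \textbf{exact dimensional} if $\underline d=\overline d=\hdim\mu$ almost everywhere. Every ergodic hyperbolic measure of a $C^{1+\gamma}$ diffeomorphism has this property \cite{BPS99}.

Let $\tau_\rho(x)=\inf\{j\ge1:\|T^jx-x\|<\rho\}$. The \textbf{recurrence rates} $\lR(x)$ and $\uR(x)$ are the lower and upper limits of $\log\tau_\rho(x)/\log(1/\rho)$ as $\rho\to0$. They are $T$-invariant, and $\uR\le\overline d$ almost everywhere \cite{BS01}. For $s,c>0$ put
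\[ \Gamma(s,c)=\{x:\|T^jx-x\|\ge cj^{-1/s}\text{ for all }j\ge1\}. \]
By definition $\lR\ge s$ on $\Gamma(s,c)$. Conversely, if $\lR>s$ almost everywhere, then $\mu(\Gamma(s,c))\to1$ as $c\to0$.

The measure has \textbf{super-polynomial decay of correlations} if for all Lipschitz $\varphi,\psi$
\[ \Big|\int(\varphi\circ T^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le\theta(n)\|\varphi\|_{\mathrm{Lip}}\|\psi\|_{\mathrm{Lip}}, \]
where $\theta(n)=o(n^{-a})$ for every $a$. Then $\mu$ is ergodic, so $\underline d=\hdim\mu$ almost everywhere. If this number is positive, it equals $\lR$ almost everywhere by \cite[Theorem~5]{RS10}.

\subsection{Prevalence and transversality}

Let $P_\alpha$ be the polynomial on $\R^N$ of degree at most $D$ with coefficient vector $\alpha$. Let $\Leb$ be normalized Lebesgue measure on the unit ball of coefficient vectors. We fix an arbitrary $C^r$ observable $h$, put $h_\alpha=h+P_\alpha$ and $\phi_\alpha=\phi_{h_\alpha,k}$, and prove each statement for $\Leb$-a.e.\ $\alpha$. This gives prevalence in the sense of \cite{HSY92}. The degree $D=2k+1$ suffices, except in case (A2), where $D$ depends also on the system.

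Suppose that $L$ is a linear map into $\R^Q$ with $\|L^*u\|\ge\sigma\|u\|$ for all $u$. The singular value decomposition and Fubini's theorem give
\begin{equation}\label{eq:dens}
\Leb\{\alpha:L\alpha+w\in E\}\le C\sigma^{-Q}\vol(E)
\end{equation}
for all $w\in\R^Q$ and Borel $E\subset\R^Q$. Next, let $p_1,\dots,p_Q\in M$ be $\delta$-separated and let $e_1,\dots,e_Q$ be unit vectors. The polynomials
\begin{equation}\label{eq:herm}
P_j(z)=\langle z-p_j,e_j\rangle\prod_{j'\ne j}\frac{\|z-p_{j'}\|^2}{\|p_j-p_{j'}\|^2}
\end{equation}
have degree $2Q-1$ and coefficients at most $C\delta^{-2Q}$. They satisfy $\nabla P_j(p_j)=e_j$ and $\nabla P_j(p_{j'})=0$ for $j'\ne j$.

The following lemma is a global form of \cite[Lemma~4.5]{S26}.

\begin{lem}\label{lem:trans}
Let $D\ge2k-1$ and let $x$ be non-periodic. There is $C(x)<\infty$ such that for all $z\ne x$ and all Borel $E\subset\R^k$
\[ \Leb\{\alpha:\phi_\alpha(z)-\phi_\alpha(x)\in E\}\le C(x)\vol(E)\,\|z-x\|^{-k}. \]
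\end{lem}

\begin{proof}
Let $L_z\alpha=(P_\alpha(T^tz)-P_\alpha(T^tx))_{0\le t<k}$. By \eqref{eq:dens} it suffices to show that $\|L_z^*u\|\ge c(x)\|z-x\|$ for unit vectors $u$.

Take the polynomials \eqref{eq:herm} for the points $T^tx$ and the directions of $T^tz-T^tx$, and put $P=\sum_tu_tP_t$. Then
\[ \sum_tu_t\big(P(T^tz)-P(T^tx)\big)=\sum_tu_t^2\|T^tz-T^tx\|+O(\|z-x\|^2). \]
Since $T$ is bi-Lipschitz, this proves the bound for $z$ near $x$.

By compactness, it remains to show that $L_z^*u\ne0$ for $z\ne x$. Polynomials of degree $2k-1$ take arbitrary values at $2k$ points. So $L_z^*u=0$ means that $\sum u_t\delta_{T^tx}=\sum u_t\delta_{T^tz}$. Let $t_0$ and $t_1$ be the first and last indices with $u_t\ne0$. The points $T^tx$ are distinct, so $T^{t_0}x=T^tz$ and $T^{t_1}x=T^{t'}z$ for some $t,t'\in[t_0,t_1]$. Thus $z=T^{t_0-t}x=T^{t_1-t'}x$ with $t_0-t\le0\le t_1-t'$. As $x$ is not periodic, $z=x$.
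\end{proof}

\subsection{Nearest neighbours}

\begin{lem}\label{lem:nn}
Assume that $y_0,\dots,y_{n-1}\in\R^k$ are distinct.
\begin{enumerate}[(a)]
\item The map $\nu$ is at most $3^k$-to-one.
\item If the points lie in $L$ balls of radius $\rho$ and $t\le\rho$, then $\#\{i:r_i\ge t\}\le L(3\rho/t)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\ne i'$ we have $\|y_i-y_{i'}\|\ge\max(r_i,r_{i'})$. Hence the unit vectors pointing from $y_j$ to the points $y_i$ with $\nu(i)=j$ are $1$-separated, and the points counted in (b) are $t$-separated. Both bounds follow by comparing volumes.
\end{proof}

From now on $\mu$ is ergodic and non-atomic. This loses no generality. The hypotheses of (A1) and of Theorem \ref{thm:div} pass to almost every ergodic component, and Fubini's theorem recombines the conclusions. An atomic ergodic measure lives on a periodic orbit, and can occur only in (A1). For a.e.\ $\alpha$ the function $h_\alpha$ is injective on that orbit, so all $g_i$ vanish for large $n$.

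For a.e.\ $(\alpha,x)$ the numbers $h_\alpha(x_i)$ are distinct. Lemma \ref{lem:nn} and the ergodic theorem then give, for each Borel set $G$ and a.e.\ $x$,
\begin{equation}\label{eq:discard}
\limsup_{n\to\infty}\frac1n\#\{i<n:x_i\notin G\text{ or }x_{\nu(i)}\notin G\}\le(3^k+1)\mu(M\setminus G),
\end{equation}
and also
\begin{equation}\label{eq:small}
r_i\le n^{-1/(2k)}\quad\text{for all but $o(n)$ indices }i<n.
\end{equation}
Write $\rho_i=\|x_i-x_{\nu(i)}\|$ for the distance between the underlying states. We have $g_i\le K\rho_i$, and $R_A$ has a positive limit because $h_\alpha$ is not constant almost everywhere. Hence, for large $n$,
\begin{equation}\label{eq:true}
\text{$y_i$ has no false nearest neighbour if }K\rho_i\le R_\tol\,r_i\text{ and }\rho_i\le\rho_*,
\end{equation}
where $\rho_*>0$ depends only on $h_\alpha$ and $A_\tol$.

\section{Convergence of the False Nearest Neighbours algorithm}

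\subsection{Singular measures}

We use the following result.

\begin{thm}[{\cite[Theorem~4.1(1)]{S25}}]\label{thm:S25}
Let $k\ge\dim M$ and let $X\subset M$ be compact, with $\mH^k(X)=0$. Let $\mu'$ be a probability measure on $X$ which gives no mass to periodic points of period less than $k$. Then for a.e.\ $\alpha$ and $\mu'$-a.e.\ $x$ there is $C$ such that $\|x-z\|\le C\|\phi_\alpha(x)-\phi_\alpha(z)\|$ for all $z\in X$.
\end{thm}

It is stated there for $D=2k-1$, and follows for larger $D$ by Fubini's theorem.

\begin{proof}[\bf Proof of Theorem \ref{thm:conv} under (A1)]
Given $\eps>0$, choose a compact $X$ with $\mH^k(X)=0$ and $\mu(X)>1-\eps$. Apply Theorem \ref{thm:S25} to the normalized restriction of $\mu$ to $X$. For a.e.\ $\alpha$ we obtain $G\subset X$ with $\mu(G)>1-\eps$, on which the inequality holds with a uniform $C$. If $x_i,x_{\nu(i)}\in G$, then $\rho_i\le Cr_i$. By \eqref{eq:discard}--\eqref{eq:true}, $\limsup_nF_{n,k}(R_\tol)\le(3^k+1)\eps$ for $R_\tol\ge KC$. Let $\eps\to0$ along a sequence.
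\end{proof}

\subsection{Growing tolerance}

\begin{lem}\label{lem:holder}
Let $\mu$ be exact dimensional of dimension $d<k$. For a.e.\ $\alpha$ and all $\eta,\eps>0$ there are a set $G$ with $\mu(G)>1-\eps$ and $c>0$ such that
\[ \|\phi_\alpha(x)-\phi_\alpha(z)\|\ge c\|x-z\|^{1+\eta}\quad\text{for all }x,z\in G. \]
\end{lem}

\begin{proof}
It suffices to treat fixed $\eta$ and $\eps$. Choose $\theta\in(0,k-d)$ such that $\gamma=\eta(k-d)-\theta(2+\eta)$ is positive. Choose a set $G_0$ of non-periodic points with $\mu(G_0)>1-\eps$ and
\[ C^{-1}\rho^{d+\theta}\le\mu(B(x,\rho))\le C\rho^{d-\theta}\quad\text{for }x\in G_0,\ \rho\le1. \]
Fix $x\in G_0$, $c<1$ and $\rho=2^{-u}$. The set $\{z\in G_0:\rho/2<\|z-x\|\le\rho\}$ has a $c\rho^{1+\eta}$-dense subset with at most $C\rho^{d-\theta}(c\rho^{1+\eta})^{-d-\theta}$ elements. If the desired inequality fails for some $z$ in this set, then $\|\phi_\alpha(x)-\phi_\alpha(z')\|\le Cc\rho^{1+\eta}$ for some $z'$ in the subset. By Lemma \ref{lem:trans}, this has probability at most $C(x)c^{k-d-\theta}\rho^\gamma$.

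Sum over $u\ge0$ and let $c\to0$. By Fubini's theorem, for a.e.\ $\alpha$ and a.e.\ $x\in G_0$ the inequality holds for all $z\in G_0$ with some $c(x)>0$. Let $G$ be a subset of $G_0$ of nearly full measure on which $c(x)$ is bounded below.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:grow}]
Choose $0<s<\lR$ and $0<\eta<cs$. Take $G$ from Lemma \ref{lem:holder} and intersect it with a set $\Gamma(s,c')$, keeping $\mu(G)>1-\eps$. If $x_i,x_{\nu(i)}\in G$, then $\rho_i\ge c'n^{-1/s}$, so $\rho_i/r_i\le C\rho_i^{-\eta}=o(n^c)$. Also $\rho_i^{1+\eta}\le Cr_i$. By \eqref{eq:discard}--\eqref{eq:true}, $\limsup_nF_{n,k}(n^c)\le(3^k+1)\eps$.
\end{proof}

\subsection{Gibbs measures on conformal basic sets}\label{subsec:gibbs}

Assume (A2), and let $\Lambda$ be the basic set. Fix numbers $d=\hdim\mu<d_1<d_2<d_3<k$. Unnumbered constants $K$, and those implicit in $O(\cdot)$, depend only on $T,\mu,h,k$ and these numbers. For $x\in\Lambda$ and $t\ge0$ put
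\[ S^u_t(x)=\log\|DT^t|E^u_x\|,\qquad S^s_t(x)=\log\|DT^{-t}|E^s_x\|. \]
By conformality these are Birkhoff sums of H\"older functions, for $T$ and $T^{-1}$ respectively. They lie between $t/K-K$ and $Kt$. Denote the means of the two functions by $\lambda^u,\lambda^s>0$.

Fix a Markov partition of small diameter $\delta$. Let $\Lambda_0$ be the invariant set, of full measure, of points with a unique itinerary. For a word $U$, let $[U]$ be its cylinder. We use the following standard facts; see \cite{B75}, \cite[Chapter~20]{KH95}, \cite[Chapter~7]{P97}, and \cite{Y90} for (F4).
\begin{enumerate}[(F1)]
\item If $x,z\in\Lambda$ and $\|T^tx-T^tz\|\le3\delta$ for $-a\le t\le b$, where $a,b\ge0$, then $S^u_b(z)=S^u_b(x)+O(1)$, $S^s_a(z)=S^s_a(x)+O(1)$ and
\[ \|x-z\|\le K\big(e^{-S^u_b(x)}+e^{-S^s_a(x)}\big). \]
\item For $x,z\in\Lambda$ and $t\ge0$ we have $\|T^tx-T^tz\|\le K\|x-z\|e^{S^u_t(x)}$. The same holds for $T^{-t}$ with $S^s_t$.
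\item There is a H\"older function $\psi$, with mean equal to the entropy $h_\mu$, with the following property. The cylinder of $x$ over an interval of times, and the set of points staying $\delta$-close to the orbit of $x$ during it, both have measure $\exp(-\sum\psi(T^tx)+O(1))$, the sum being over that interval. In particular $\mu[UV]=e^{O(1)}\mu[U]\mu[V]$ if $UV$ is admissible. Moreover $\mu[U]\le Ke^{-|U|/K}$.
\item For a H\"older function and $\eta>0$, the set where its Birkhoff average of length $t$ differs from its mean by more than $\eta$ has measure exponentially small in $t$.
\end{enumerate}

For $x\in\Lambda_0$ and real $m$, let $b(x,m)$ be the least $b\ge0$ such that $S^u_b\ge m$ somewhere on the cylinder of $x$ over the times $[0,b)$. Define $a(x,m)$ in the same way, using $S^s_a$ and the times $[-a,0)$. For $m\ge0$ the two sums at $x$ equal $m+O(1)$. Let $C_m(x)$ be the cylinder of $x$ over $[-a(x,m),b(x,m))$. These cylinders form a partition which is refined as $m$ grows. Put
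\[ I(x,m)=-\log\mu(C_m(x)). \]
For $m,l\ge0$ we have
\begin{gather}
l/K-K\le I(x,m+l)-I(x,m)\le Kl+K,\label{eq:I1}\\
I(x,m)=-\log\mu(B(x,e^{-m}))+O(1),\label{eq:I2}\\
I(z,m)=I(x,m)+O(1)\quad\text{if }\|x-z\|\le e^{-m}\text{ or }z=Tx.\label{eq:I3}
\end{gather}
Indeed, \eqref{eq:I1} follows from (F3). The ball in \eqref{eq:I2} contains $C_{m+K}(x)$ by (F1). By (F2), its points in $\Lambda$ stay $\delta$-close to the orbit of $x$ during the times defining $C_{m-K}(x)$, so (F3) gives \eqref{eq:I2}. Then \eqref{eq:I3} follows from \eqref{eq:I1}, \eqref{eq:I2} and invariance. The ergodic theorem and \eqref{eq:I2} also give $d=h_\mu/\lambda^u+h_\mu/\lambda^s$.

The proof rests on two propositions. The first concerns the orbit alone. It says that the sample has no tight clusters, and that $\mu$ grows regularly near the scale at which balls have mass $1/n$.

\begin{prop}\label{prop:scale}
For every $\eps>0$ there is $A$ such that for a.e.\ $x$ and all large $n$, all but $\eps n$ of the indices $i<n$ satisfy:
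\begin{enumerate}[(a)]
\item $I(x_i,-\log\|x_i-x_j\|)\le\log n+A$ for every $0\le j<n$ with $j\ne i$;
\item $I(x_i,m+l)-I(x_i,m)\le d_1l$ for all integers $m,l\in[A,\log^2n]$ such that $|I(x_i,m)-\log n|\le l^2$.
\end{enumerate}
\end{prop}

The second concerns the observable alone, and is uniform in the scale $m$.

\begin{prop}\label{prop:window}
There are $K_0\ge1$, an integer $q$ and $\kappa\in(0,1/4)$ with the following property. Let $D\ge2qk-1$. For a.e.\ $\alpha$ and all large integers $l$, there do not exist $m\ge K_0l$, points $x,z_1,\dots,z_q\in\Lambda_0$ and integers $t_1,\dots,t_q\in[0,\sqrt l]$ such that
\begin{enumerate}[(i)]
\item the $qk$ points $T^{t_j+u}x$, $1\le j\le q$, $0\le u<k$, are $2e^{-\sqrt l}$-separated;
\item $e^{-m-2\kappa l}\le\|z_j-x\|\le e^{-m}$ and $I(z_j,m+l)-I(z_j,m)\le d_2l$ for all $j$;
\item $\|\phi_\alpha(T^{t_j}z_j)-\phi_\alpha(T^{t_j}x)\|\le e^{-m-l}$ for all $j$.
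\end{enumerate}
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm:conv} under (A2)]
Fix a typical $\alpha$ and $\eps>0$. Take $G$ from Lemma \ref{lem:holder} with $\eta=1/(4K_0+4)$. By Theorem \ref{thm:rec}, which is proved independently in Section \ref{subsec:rec}, we may assume that $G\subset\Gamma(s,c)$ for some $s,c>0$. Take $A$ from Proposition \ref{prop:scale}.

The balls $B(x_i,r_i/K)$, $i<n$, are disjoint, since $\phi_\alpha$ is Lipschitz and $\|y_i-y_{i'}\|\ge\max(r_i,r_{i'})$. So at most $\eps n$ of them have measure greater than $1/(\eps n)$. After increasing $A$, we get from \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:small} that all but $\eps n+o(n)$ indices satisfy
\begin{equation}\label{eq:lower}
r_i\le n^{-1/(2k)}\quad\text{and}\quad I(x_i,-\log r_i)\ge\log n-A.
\end{equation}
Call $i$ \emph{good} if \eqref{eq:lower} holds, $x_i,x_{\nu(i)}\in G$, and both $i$ and $\nu(i)$ satisfy (a) and (b). By Lemma \ref{lem:nn}(a), all but $K\eps n$ indices are good when $n$ is large.

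For good $i$ put $m_i=-\log\rho_i$. By Lemma \ref{lem:holder} and \eqref{eq:lower}, $m_i\to\infty$ uniformly as $n\to\infty$. By (a), $m_i\le K\log n$. Say that $i$ has \emph{level} $l$, where $l$ is a power of two, if $l\le\log(\rho_i/r_i)<2l$. We consider only levels $l\ge L$, where $L\ge A$ is large and independent of $n$. For large $n$, Lemma \ref{lem:holder} gives $l\le2\eta m_i$, that is, $m_i\ge(2K_0+2)l$. Moreover (a), \eqref{eq:lower} and \eqref{eq:I1} give
\begin{equation}\label{eq:near}
|I(x_i,m_i)-\log n|\le Kl.
\end{equation}

\medskip\noindent\textbf{Claim.} A block of $\lfloor\sqrt l\rfloor$ consecutive indices contains at most $K'$ good indices of level $l$, where $K'$ depends only on $K$, $q$ and $\kappa$.

\smallskip\noindent\textbf{Proof of the claim.}
Let the block start at $i_0$. By \eqref{eq:I3} and \eqref{eq:near}, each good index $i$ of level $l$ in it satisfies $|I(x_{i_0},m_i)-\log n|\le Kl$. By \eqref{eq:I1}, the numbers $m_i$ therefore lie in one interval of length $Kl$. Suppose that there are more than $K'$ such indices. By the pigeonhole principle we find $q$ of them, $i_1,\dots,i_q$, which are congruent modulo $k$, and an integer $m$ with
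\[ \kappa l/2\le m_{i_j}-m\le\kappa l+1\quad\text{for all }j. \]
Then $m\ge K_0l$. Put $t_j=i_j-i_0$ and $z_j=T^{-t_j}x_{\nu(i_j)}$. We check (i)--(iii) of Proposition \ref{prop:window} at the point $x_{i_0}$.

The times $i_j+u$ are distinct and $x_{i_j}\in\Gamma(s,c)$. So the points in (i) are separated by a constant times $l^{-1/(2s)}$, which gives (i). Next, $\|z_j-x_{i_0}\|=\exp(-m_{i_j}+O(\sqrt l))$, which gives the first part of (ii). By \eqref{eq:near}, \eqref{eq:I3} and \eqref{eq:I1}, we have $|I(x_{\nu(i_j)},m)-\log n|\le Kl\le l^2$. Thus (b) applies to $\nu(i_j)$, and \eqref{eq:I3} gives
\[ I(z_j,m+l)-I(z_j,m)\le d_1l+K\sqrt l\le d_2l. \]
Finally, the left side of (iii) is $r_{i_j}\le e^{-m_{i_j}-l}\le e^{-m-l}$. This contradicts Proposition \ref{prop:window} and proves the claim.

\medskip
Sum over the blocks and over the powers of two in $[L,K\log n]$. There are at most $KK'(n/\sqrt L+\log n)$ good indices of level at least $L$. This is less than $\eps n$ if $L$, and then $n$, are large. Every other good index has $\rho_i\le e^{2L}r_i$. By \eqref{eq:true}, $\limsup_nF_{n,k}(R_\tol)\le K\eps$ for $R_\tol\ge Ke^{2L}$. Let $\eps\to0$ along a sequence.
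\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}

Let $w=\lceil\log^3n\rceil$. The \emph{central word} of a point is its itinerary over $[-w,w]$. We begin with a general observation. Fix $\eta>0$. For $i<n$, let $E_{n,i}$ be a family of words of length $2w+1$ and total measure at most $\eta$, which may depend on the symbols of $x$ at times less than $i-w$. Then for a.e.\ $x$ and all large $n$,
\begin{equation}\label{eq:azuma}
\#\{i<n:\text{the central word of $x_i$ is in }E_{n,i}\}\le K\eta n.
\end{equation}
Indeed, by (F3) the $i$-th event has conditional probability at most $K\eta$ given those symbols. It is determined by the symbols at times up to $i+w$. Apply Azuma's inequality in each residue class modulo $2w+1$. It bounds the probability that \eqref{eq:azuma} fails by $(2w+1)\exp(-\eta^2n/Kw)$, which is summable in $n$.

\emph{Property (b).} Let $l$ be large. The cylinder $C_{m+l}(z)$ arises from $C_m(z)$ by appending a word $U$ on the right and a word $V$ on the left. Their lengths lie in $[l/K,Kl]$. The sum $S^u$ along $U$ and the sum $S^s$ along $V$ equal $l+O(1)$. By (F3),
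\[ I(z,m+l)-I(z,m)=-\log\mu[U]-\log\mu[V]+O(1). \]
Suppose that this exceeds $d_1l$, and put $\gamma=(d_1-d)/3$. Then $-\log\mu[U]\ge(h_\mu/\lambda^u+\gamma)l$ or $-\log\mu[V]\ge(h_\mu/\lambda^s+\gamma)l$. In the first case, the average along $U$ of $\psi$ or of $S^u_1$ is at distance at least $1/K$ from its mean. The second case is symmetric. By (F4), such words have total measure at most $Ke^{-l/K}$. By (F3), the same bound holds conditionally on any cylinder $C_m$.

The function $I(\cdot,m)$ is constant on these cylinders. By \eqref{eq:I1}, each point has $|I(z,m)-\log n|\le l^2$ for at most $Kl^2$ integers $m$. Summing over $m$ and $l$, the set of points violating (b) has measure at most $\sum_{l\ge A}Kl^2e^{-l/K}$. This is small when $A$ is large. For large $n$ the set is determined by the central word, so \eqref{eq:azuma} applies.

\emph{Property (a).} Let $K_1$ be the constant in \eqref{eq:I3}. Let $m_n(z)$ be the largest integer $m$ with $I(z,m)\le\log n+A-K_1$. It is comparable to $\log n$ and determined by the central word of $z$. By \eqref{eq:I1} and \eqref{eq:I2},
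\[ \mu\big(B(z,2e^{-m_n(z)})\big)\le Ke^{-A}/n. \]
If (a) fails for $i$ and $j$, then $\|x_i-x_j\|\le e^{-m_n(x_j)}$ by \eqref{eq:I3}. We distinguish three ranges of $j$.

For $j<i-2w$, let $E_{n,i}$ consist of the words whose cylinder comes within $e^{-m_n(x_j)}$ of the central cylinder of $x_j$, for some such $j\ge0$. This family depends only on the symbols at times less than $i-w$. Central cylinders have diameter at most $Ke^{-w/K}$, so the family has measure at most $Ke^{-A}$. By \eqref{eq:azuma}, this range accounts for at most $Ke^{-A}n$ indices $i$. The range $j>i+2w$ is treated in the same way with time reversed.

Finally, if $|i-j|\le2w$, then $\|x_i-x_j\|\le n^{-1/K}$. For large $n$ this is impossible when $x_i$ lies in the sets $\Gamma(s,c)$ of both $T$ and $T^{-1}$. By Theorem \ref{thm:rec}, we can choose $s,c$ so that their intersection has measure close to one. \qed

\subsection{Proof of Proposition \ref{prop:window}}

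We first count the local pictures of $\Lambda$.

\begin{lem}\label{lem:pictures}
There is $K_0\ge1$ such that for every large integer $l$ there is a family $\mathcal F_l$ of at most $e^{K_0l}$ subsets of the unit ball of $\R^N$, each with at most $e^{d_3l}$ points, with the following property. For every $x\in\Lambda_0$ and $m\ge K_0l$ there is $F\in\mathcal F_l$ such that
\[ \operatorname{dist}(e^m(z-x),F)\le Ke^{-l} \]
for all $z\in\Lambda_0\cap B(x,e^{-m})$ satisfying $I(z,m+l)-I(z,m)\le d_2l$.
\end{lem}

\begin{proof}
Let $x,m,z$ be as in the statement. Put $v_t=T^tz-T^tx$, $b=b(x,m-l)$ and $a=a(x,m-l)$.

\emph{Linearization.} Let $\Pi^u_t$ and $\Pi^s_t$ be the orthogonal projection of $\R^N$ onto the tangent space at $T^tx$, followed by the projection onto $E^u$ or $E^s$ along the other bundle. As $T$ is $C^2$,
\[ \Pi^u_{t+1}v_{t+1}=DT\,\Pi^u_tv_t+O(\|v_t\|^2). \]
By (F2), $\|v_t\|\le Ke^{S^u_t(x)-m}$. By conformality, $\|(DT^t|E^u_x)^{-1}\|\le Ke^{-S^u_t(x)}$. Hence
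\[ \big\|\Pi^u_0v_0-(DT^b|E^u_x)^{-1}\Pi^u_bv_b\big\|\le K\sum_{t<b}e^{S^u_t(x)-2m}\le Ke^{-m-l}. \]
The stable component is handled symmetrically, and $v_0=\Pi^u_0v_0+\Pi^s_0v_0+O(e^{-2m})$. Therefore
\begin{equation}\label{eq:lin}
e^m(z-x)=B^uv_b+B^sv_{-a}+O(e^{-l}).
\end{equation}
Here the $N\times N$ matrices $B^u,B^s$ depend only on $x,m,l$ and have norm at most $Ke^l$. Also $\|v_b\|,\|v_{-a}\|\le Ke^{-l}$.

\emph{Types and codes.} Choose an integer $K_1$ such that $S^u_t,S^s_t\ge2l$ everywhere for $t=K_1l$. Choose $K_2\ge2$ large in terms of $K_1$ and the Lipschitz constants of $T^{\pm1}$. The \emph{type} of $(x,m)$ is the cube, in a fixed grid of side $e^{-K_2l}$, which contains $(T^bx,T^{-a}x,B^u,B^s)$. Choose $K_0$ so that there are at most $e^{K_0l}$ types and $a,b\ge K_1l$ whenever $m\ge K_0l$.

By (F2) there is a constant $K_3$ such that $\|v_t\|\le\delta$ for $-a'\le t\le b'$, where $a'=a(z,m-K_3)$ and $b'=b(z,m-K_3)$. By (F1), $S^u_b(z)=m-l+O(1)$, so $0\le b'-b\le Kl$. Likewise $0\le a'-a\le Kl$. Let $U$ and $V$ be the words appended on the right and on the left of $C_{m-K_3}(z)$ to form $C_{m+l}(z)$. The \emph{code} of $z$ is $(b'-b,U,a'-a,V)$.

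The words $U,V$ have length at most $Kl$. By (F3), \eqref{eq:I1} and the assumption on $z$, we have $\mu[U]\mu[V]\ge K^{-1}e^{-d_2l}$. The measures of the words of any one length add up to one. So the total number of codes, over all $x$ and $m$, is at most $Kl^4e^{d_2l}\le e^{d_3l}$.

\emph{The type and the code determine the vector.} Let $(\tilde x,\tilde m,\tilde z)$ be another triple with the same type and code. Put $\xi=T^bz$ and $\tilde\xi=T^{\tilde b}\tilde z$. For $-K_1l\le t\le b'-b$, the points $T^t\xi$ and $T^t\tilde\xi$ are $\delta$-close to $T^{b+t}x$ and $T^{\tilde b+t}\tilde x$ respectively. The latter two points are $\delta$-close to each other by the choice of $K_2$. During the $|U|$ steps starting at time $b'-b$, the orbits of $\xi$ and $\tilde\xi$ visit the same Markov rectangles.

So the two orbits stay $3\delta$-close over a range of times in which the forward and the backward sums of $\xi$ both reach $2l-K$. By (F1), $\|\xi-\tilde\xi\|\le Ke^{-2l}$. Thus $\|v_b-\tilde v_{\tilde b}\|\le Ke^{-2l}$, and symmetrically $\|v_{-a}-\tilde v_{-\tilde a}\|\le Ke^{-2l}$. Now \eqref{eq:lin} gives
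\[ \|e^m(z-x)-e^{\tilde m}(\tilde z-\tilde x)\|\le Ke^{-l}. \]
For each type, let $F$ contain one vector $e^m(z-x)$ for each code which occurs with that type. These sets form $\mathcal F_l$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:window}]
Choose $\kappa$, and then $q$, such that
\begin{equation}\label{eq:q}
q\big(k(1-4\kappa)-d_3\big)>N+K_0.
\end{equation}
Extend $T$ and $h$ to $C^2$ maps on $\R^N$ with bounded derivatives. For each $l$ fix an $e^{-l}$-dense subset of $\Lambda$ with at most $Ce^{Nl}$ points.

Suppose that a configuration (i)--(iii) exists. Let $x'$ be a point of the dense subset within $e^{-l}$ of $x$. Take $F\in\mathcal F_l$ from Lemma \ref{lem:pictures}, and $v_j\in F$ within $Ke^{-l}$ of $e^m(z_j-x)$. For $1\le j\le q$ and $0\le u<k$ put
\[ p_{j,u}=T^{t_j+u}x',\qquad w_{j,u}=DT^{t_j+u}(x')v_j. \]
The first two derivatives of these iterates are bounded by $e^{K\sqrt l}$, and $m\ge l$. So Taylor's formula gives
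\begin{align*}
w_{j,u}&=e^m(T^{t_j+u}z_j-T^{t_j+u}x)+O(e^{K\sqrt l-l}),\\
\langle\nabla h_\alpha(p_{j,u}),w_{j,u}\rangle&=e^m\big(h_\alpha(T^{t_j+u}z_j)-h_\alpha(T^{t_j+u}x)\big)+O(e^{K\sqrt l-l}).
\end{align*}
For large $l$, conditions (i)--(iii) now imply that
\begin{gather}
\text{the points $p_{j,u}$ are $e^{-\sqrt l}$-separated and }\|w_{j,u}\|\ge e^{-3\kappa l},\label{eq:nondeg}\\
\big|\langle\nabla h_\alpha(p_{j,u}),w_{j,u}/\|w_{j,u}\|\rangle\big|\le e^{-(1-4\kappa)l}\quad\text{for all }j,u.\label{eq:kernel}
\end{gather}
These statements involve only $\alpha$ and the tuple $(x',F,(t_j),(v_j))$. In particular, $m$ no longer appears.

Fix a tuple satisfying \eqref{eq:nondeg}. By \eqref{eq:herm}, the linear map taking $\alpha$ to the $qk$ directional derivatives of $P_\alpha$ in \eqref{eq:kernel} has a right inverse of norm at most $Ce^{2qk\sqrt l}$. By \eqref{eq:dens}, the set of $\alpha$ satisfying \eqref{eq:kernel} has measure at most $\exp(-qk(1-4\kappa)l+o(l))$. The number of tuples is at most $\exp((N+K_0+qd_3)l+o(l))$. By \eqref{eq:q} the product is summable in $l$, and the Borel--Cantelli lemma finishes the proof.
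\end{proof}

\section{Divergence of the False Nearest Neighbours algorithm}

\subsection{Proof of Theorem \ref{thm:div}}

Since $\mu$ is ergodic, $\lR$ is constant almost everywhere. Choose $\theta\in(0,1)$ and $s$ with $k+\theta<s<\lR$. Fix $c<1$ and $\eta>0$ with $2\eta<(1-c)/k$. Given $\eps>0$, choose $\Gamma=\Gamma(s,c')$ with $\mu(\Gamma)>1-\eps$.

Fix $x\in\Gamma$. Put $d_j=\|T^jx-x\|$ and $J_n=\{j:0<|j|\le n,\ T^jx\in\Gamma\}$. Any two visits of the orbit to $\Gamma\cap B(x,\rho)$ are at least $(c'/2\rho)^s$ steps apart, and time $0$ is such a visit. Hence $\#\{j\in J_n:d_j\le\rho\}\le2n(2\rho/c')^s$. Summing over dyadic $\rho$ gives
\begin{equation}\label{eq:energy}
\sum_{j\in J_n}d_j^{-k-\theta}\le Cn.
\end{equation}
Put $t_n=n^{-(1-\eta\theta/2)/k}$ and consider the event
\begin{equation}\label{eq:event}
\|\phi_\alpha(T^jx)-\phi_\alpha(x)\|\le t_n\quad\text{and}\quad|h_\alpha(T^{j+k}x)-h_\alpha(T^kx)|\le n^{-\eta}.
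\end{equation}
By Lemma \ref{lem:trans}, applied with $k$ and with $k+1$, its probability is at most
\[ C(x)(t_n/d_j)^k\min(1,n^{-\eta}/d_j)\le C(x)\,t_n^k\,n^{-\eta\theta}d_j^{-k-\theta}. \]
By \eqref{eq:energy}, the sum over $j\in J_n$ is at most $C(x)n^{-\eta\theta/2}$. This is summable over powers of two. By the Borel--Cantelli lemma and Fubini's theorem, for a.e.\ $\alpha$ there are $n_0$ and $G\subset\Gamma$ with $\mu(G)>1-\eps$ and the following property. The event \eqref{eq:event} fails whenever $x\in G$, $n\ge n_0$ is a power of two, and $j\in J_n$.

Now take a typical orbit and a large $n$, and let $n'\in[n,2n)$ be a power of two. By Lemma \ref{lem:nn}(b), at most $Kt_{n'}^{-k}=o(n)$ indices have $r_i>t_{n'}$. If $r_i\le t_{n'}$ and $x_i,x_{\nu(i)}\in G$, then $g_i>(n')^{-\eta}$. Therefore
\[ g_i/r_i>(n')^{1/k-2\eta}\ge n^{c/k}. \]
By \eqref{eq:discard}, $\liminf_nF_{n,k}(n^{c/k})\ge1-(3^k+1)\eps$. Let $\eps\to0$ and $c\to1$ along sequences. \qed

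\subsection{Proof of Theorem \ref{thm:rec}}\label{subsec:rec}

Let $d=\hdim\mu$. By Section \ref{subsec:dim}, $\mu$ is exact dimensional and $\uR\le d$ almost everywhere. It remains to show that $\lR\ge d$, and we may assume that $d>0$. For a partition $\mP$ write $\mP_a^b=\bigvee_{t=a}^bT^{-t}\mP$. The next lemma is standard (cf.\ \cite{LY85,BPS99}); we recall the proof.

\begin{lem}\label{lem:partition}
There are $\chi>0$ and a countable partition $\mP$ of finite entropy such that for a.e.\ $x$:
\begin{enumerate}[(a)]
\item if $z\in\mP_{-\infty}^0(x)$, then $\|T^{-t}x-T^{-t}z\|\le e^{-\chi t}$ for all $t\ge0$;
\item $\mP_{-m}^m(x)\subset B(x,e^{-\chi m/2})$ for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Lyapunov charts \cite[Supplement]{KH95} provide $\chi>0$ and a measurable function $\ell$ with values in $(0,1]$ and $\ell\circ T\ge\ell/2$, such that for a.e.\ $x$, all $z$ and all $m\ge0$
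\begin{equation}\label{eq:pesin}
\|T^tx-T^tz\|\le\ell(T^tx)\text{ for }|t|\le m\quad\Longrightarrow\quad\|x-z\|\le e^{-\chi m}.
\end{equation}
Choose $\ell_0>0$ such that $Y=\{\ell\ge\ell_0\}$ has positive measure. Let $\tau$ be the first return time to $Y$, and let $L\ge1$ be a Lipschitz constant of $T$. Define $\varrho=\ell_0(2L)^{-\tau}$ on $Y$ and $\varrho=1$ elsewhere. By Kac's lemma, $\log\varrho$ is integrable. Ma\~n\'e's lemma \cite[Lemma~2]{M81} then gives a countable partition of finite entropy with $\diam\mP(x)\le\varrho(x)$ almost everywhere.

If $x\in Y$ and $z\in\mP(x)$, then $\|T^tx-T^tz\|\le\ell_02^{-t}\le\ell(T^tx)$ for $0\le t<\tau(x)$. So if $z\in\mP_a^b(x)$, the inequality $\|T^tx-T^tz\|\le\ell(T^tx)$ holds from the first visit to $Y$ in $[a,b]$ up to time $b$. A typical orbit visits $Y$ infinitely often in the past. By the ergodic theorem, it does so during $[-m,-m/2]$ for every large $m$. Both assertions now follow from \eqref{eq:pesin}.
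\end{proof}

Let $H$ be the entropy of $T$ with respect to $\mP$, and let $\mu_x^m$ be the conditional measure of $\mu$ on the atom $\mP_{-\infty}^{-m-1}(x)$. By the chain rule, $-\log\mu^m_x(\mP_{-m}^m(x))$ is the sum, over the points $T^tx$ with $|t|\le m$, of the information of $\mP$ given $\mP_{-\infty}^{-1}$. By the ergodic theorem it equals $2mH+o(m)$ almost everywhere. By the two-sided Shannon--McMillan--Breiman theorem, so does $-\log\mu(\mP_{-m}^m(x))$.

Fix $\eps\in(0,d)$. It follows that a.e.\ $x$ belongs, for all large $m$, to the set $A_m$ of points satisfying Lemma \ref{lem:partition}(a) along their orbit and
\begin{gather*}
\mu^m_x(\mP_{-m}^m(x))\le e^{\eps m}\mu(\mP_{-m}^m(x)),\qquad\mP_{-m}^m(x)\subset B(x,e^{-\chi m/2}),\\
\mu(B(x,\rho))\le\rho^{d-\eps}\quad\text{for }\rho\le1/m.
\end{gather*}
Fix $0<s<d$. For large $j$ put $\rho=j^{-1/s}$, $m=\lceil2\chi^{-1}\log(1/\rho)\rceil$ and
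\[ E_j=\{x\in A_m:\|T^{-j}x-x\|\le\rho\}. \]
Let $x,z\in E_j$ lie in the same atom of $\mP_{-\infty}^{-m-1}$. By Lemma \ref{lem:partition}(a), $\|T^{-j}x-T^{-j}z\|\le e^{-\chi(j-m-1)}\le\rho$. Hence $\|x-z\|\le3\rho$ and $\mP_{-m}^m(z)\subset B(x,4\rho)$. Summing over the distinct sets $\mP_{-m}^m(z)$ for such $z$, we obtain
\[ \mu_x^m(E_j)\le e^{\eps m}\mu(B(x,4\rho))\le C\rho^{d-\eps-2\eps/\chi}. \]
By integration, the same bound holds for $\mu(E_j)$. It is summable in $j$ if $\eps$ is small enough. So for a.e.\ $x$ we have $\|T^{-j}x-x\|>j^{-1/s}$ for all large $j$.

Apply this result to $T^{-1}$ in place of $T$. Since a.e.\ point is non-periodic, it lies in some $\Gamma(s,c)$, and $\lR\ge s$. Let $s\to d$. \qed

\section{A rapidly mixing counterexample}

We prove Theorem \ref{thm:ex}. The system is an extension of a horseshoe by a random walk on a Cantor set. The Cantor set has dimension zero, but it looks like a $J$-dimensional torus on a sparse sequence of ranges of scales. Constants $K$ in this section do not depend on $s$.

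\subsection{Construction}

Write $\mathbf e(t)=e^{2\pi it}$, and let $\Z_2$ be the group of $2$-adic integers. We shall choose powers of two $1=Q_0<Q_1<\cdots$. Put
\[ \eps_s=Q_s^{-s},\qquad\delta_s=\eps_s/Q_s,\qquad\beta_s=\sum_{u=1}^s\frac1{Q_u},\qquad\zeta_s(a)=\sum_{u=1}^s\eps_u\mathbf e(a\beta_u)\quad(a\in\Z_2). \]
The point $\zeta_s(a)\in\mathbb C$ depends only on $a$ modulo $Q_s$. We require that $\eps_s\le\delta_{s-1}/4$ and $\log Q_s\ge Q_{s-1}$. For $s\ge1$ the number $Q_s\beta_s$ is odd. It follows by induction that the set $Z_s=\zeta_s(\Z_2)$ is $4\delta_s$-separated.

Fix a smooth function $\varsigma:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Let $f_s$ be the diffeomorphism of $\mathbb C$ given by
\[ f_s(c+w)=c+w\,\mathbf e\big(\varsigma(|w|/\delta_{s-1})/Q_s\big)\quad\text{for }c\in Z_{s-1},\ |w|\le\delta_{s-1}, \]
and by the identity elsewhere. Put $\Phi_s=f_1\circ\dots\circ f_s$ and $\Phi_0=\mathrm{id}$. With the earlier choices fixed, $f_s$ tends to the identity in $C^\infty$ as $Q_s\to\infty$. We choose $Q_s$ so large that, in addition, $\|\Phi_s-\Phi_{s-1}\|_{C^s}\le2^{-s-2}$. Then $f=\lim\Phi_s$ is $C^\infty$, equals the identity outside a compact set, and has $\|Df-\mathrm{Id}\|\le1/4$. By induction on $s$,
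\[ \Phi_s(\zeta_s(a)+w)=\zeta_s(a+1)+w\,\mathbf e(\beta_s)\quad\text{for }|w|\le\delta_s. \]
The limit $\zeta=\lim\zeta_s$ satisfies $|\zeta-\zeta_s|\le2\eps_{s+1}\le\delta_s$. Hence $f(\zeta(a))=\zeta(a+1)$.

Let $S$ be a $C^\infty$ diffeomorphism of $S^2$ with a linear horseshoe $\Omega$ having $2^J$ branches, expansion $\lambda=2^{2J/d}$ and contraction $1/\lambda$. Identify $\Omega$ with the full shift over $\{0,1\}^J$. The distance between $\omega$ and $\omega'$ is comparable to $\lambda^{-w}$, where $w=\min\{|t|:\omega_t\ne\omega'_t\}$. Choose smooth functions $\chi_1,\dots,\chi_J:S^2\to[0,1]$ with $(\chi_1(\omega),\dots,\chi_J(\omega))=\omega_0$ on $\Omega$. On $S^2\times(\mathbb C\cup\{\infty\})^J$ define the $C^\infty$ diffeomorphism
\[ T(p,z_1,\dots,z_J)=\Big(Sp,\ \big(z_i+\chi_i(p)(f(z_i)-z_i)\big)_{i=1}^J\Big). \]
Give $\Omega\times\Z_2^J$ the product of the uniform Bernoulli measure and Haar measure. Let $\mu$ be its image under $(\omega,a)\mapsto(\omega,\zeta(a_1),\dots,\zeta(a_J))$. In these coordinates $T$ acts by $(\omega,a)\mapsto(S\omega,a+\omega_0)$, so $\mu$ is invariant.

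\subsection{Dimension and decay of correlations}

Let $\eps_{s+1}\le\rho<\eps_s$. On $\supp\mu$, the ball of radius $K\rho$ has measure between $K^{-1}\rho^dQ_s^{-J}$ and $K'\rho^d$, for a constant $K'$. Since $Q_s\le\rho^{-1/s}$, this proves (ii).

Consider a sum of $u$ independent uniform elements of $\{0,1\}^J$, taken modulo $Q$. Its nontrivial Fourier coefficients have modulus at most $\cos(\pi/Q)^u\le e^{-u/Q^2}$. So each residue class has probability
\begin{equation}\label{eq:walk}
Q^{-J}\big(1+O(Q^Je^{-u/Q^2})\big).
\end{equation}
Given $n$, choose $s$ with $Q_s^3\le n<Q_{s+1}^3$. A function of Lipschitz norm one is uniformly within $K(\lambda^{-n/4}+\eps_{s+1})$ of a function of $(\omega_t)_{|t|\le n/4}$ and of $a$ modulo $Q_s$. Condition on $a$ and on all the symbols outside $(n/4,3n/4)$. Then \eqref{eq:walk} applies to the fibre coordinate $a+\sum_{0\le t<n}\omega_t$ at time $n$, with $u\ge n/3$. Since $\eps_{s+1}\le n^{-(s+1)/3}$, we may take
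\[ \theta(n)=K\big(\lambda^{-n/4}+n^{-(s+1)/3}+n^Je^{-n^{1/3}/3}\big). \]
As $s\to\infty$ with $n$, this proves (i).

\subsection{False nearest neighbours}

Fix $k<J$ and a large $s$. Write $Q=Q_s$ and $\eps=\eps_s$, and put
\[ n=n_s=\lceil Q\eps^{-d}\rceil,\qquad t=\eps Q^{-2/(2k+1)}\ge\eps/Q. \]
Recall that $Q_{s-1}\le\log Q$. The support of $\mu$ is covered by $K\eps^{-d}(\log Q)^J$ balls of radius $K\eps$. By Lemma \ref{lem:nn}(b), for each fixed $R\ge1$
\begin{equation}\label{eq:exupper}
\#\{i<n:r_i\ge t/R\}\le KR^k\eps^{-d}(\log Q)^JQ^{2k/(2k+1)}=o(n).
\end{equation}
We show that in $\R^{k+1}$ most points have no neighbour within distance $t$.

Let $t\le\rho\le1$ and $j\ge1$. If $\|T^jx-x\|\le\rho$, then $\omega_u=\omega_{u+j}$ for $|u|\le w$, where $\lambda^{-w}$ is comparable to $\rho$. This event has probability $2^{-J(2w+1)}\le K\rho^d$.

Suppose now that $j\ge Q^3$. We have $w\le Ks\log Q\le Q$. So after conditioning on $a$ and on the two windows, at least $j/2$ of the symbols at times in $[0,j)$ remain free. By \eqref{eq:walk}, the fibre coordinate at time $j$ takes each value modulo $Q$ with probability at most $2Q^{-J}$. The set $Z_s$ lies on $Q_{s-1}$ circles of radius $\eps$, at angles which are multiples of $2\pi/Q$. So a disc of radius $K\rho$ contains at most $KQ_{s-1}Q\rho/\eps$ of its points. Altogether,
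\[ \mu\{\|T^jx-x\|\le\rho\}\le\begin{cases}K\rho^d,&j\ge1,\\ K\rho^d\min(1,\rho\log Q/\eps)^J,&j\ge Q^3.\end{cases} \]
Let $\Theta_j=\int\min(1,t/\|T^jx-x\|)^{k+1}\,d\mu(x)$. Sum the above bounds over $\rho=2^ut$, $u\ge0$, using $d<k+1\le J$. This gives $\Theta_j\le Kt^d$ for all $j\ge1$, and $\Theta_j\le K(\log Q)^J\eps^d(t/\eps)^{k+1}$ for $j\ge Q^3$. By invariance $\Theta_{-j}=\Theta_j$. Hence
\begin{equation}\label{eq:exsum}
\sum_{0<|j|<n}\Theta_j\le KQ^{3-sd}+K(\log Q)^JQ^{-1/(2k+1)},
\end{equation}
which is summable in $s$.

Let $G$ be the set on which Lemma \ref{lem:trans}, for $k+1$, holds with a given constant $C_0\ge1$. Consider the proportion of indices $i<n_s$ such that $x_i\in G$ and
\[ \|\phi_{h_\alpha,k+1}(x_i)-\phi_{h_\alpha,k+1}(x_j)\|\le t\quad\text{for some }j<n_s,\ j\ne i. \]
Its integral over $(\alpha,x)$ is at most $KC_0$ times \eqref{eq:exsum}. So it tends to zero almost everywhere. Since $\mu(G)\to1$ as $C_0\to\infty$, the ergodic theorem shows that $r_i^2+g_i^2>t^2$ for all but $o(n_s)$ indices. Together with \eqref{eq:exupper}, this gives $g_i>\sqrt{R^2-1}\,r_i$ for all but $o(n_s)$ indices. As $R$ is arbitrary, (iii) follows. \qed

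\section{Applications to attractors and horseshoes}

In this section $T$ is $C^2$, the tolerance is fixed and large, and the conclusions hold typically for all large $n$.

\subsection{Surface diffeomorphisms}

Let $\mu$ be an ergodic SRB measure on a surface, with exponents $\lambda_1>0>\lambda_2$ and $\lambda_1+\lambda_2<0$. Its entropy is $\lambda_1$, so Young's formula \cite{Y82} gives $\hdim\mu=1+\lambda_1/|\lambda_2|\in(1,2)$. By Corollary \ref{cor}(ii), $\hat k_n=2$. For H\'enon maps with the Benedicks--Carleson parameters this was shown in \cite{S26}, using exponential mixing. We need no information on correlations.

Every basic set on a surface is conformal. So for a Gibbs measure of dimension less than one on a horseshoe, Corollary \ref{cor}(iii) gives $\hat k_n=1$. The bounds of \cite{S26} allow both $1$ and $2$.

\subsection{Solenoids}

Consider a Smale--Williams solenoid in a three-manifold. Suppose that the map doubles the angle and acts on meridian discs by similarities of ratio $\lambda<1/2$. The attractor is a conformal basic set. Its SRB measure is a Gibbs measure, of dimension $1+\log2/\log(1/\lambda)\in(1,2)$ by the formula in Section \ref{subsec:gibbs}. Corollary \ref{cor}(iii) gives $\hat k_n=2$, whereas the bounds of \cite{S26} allow both $2$ and $3$.

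\end{document}
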